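\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fpr}{\operatorname{fpr}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\JJ}{\mathscr{J}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\muu}{{\boldsymbol{\mu}}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
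\newtheorem{remark}[equation]{Remark}
\newtheorem{de}[equation]{}

\title[$p$-elementary monodromy]{$p$-elementary monodromy of rational maps
from rationally connected varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a generically finite rational map from a rationally connected
$n$-fold whose monodromy group has a simply transitive normal subgroup
$(\boldsymbol{\mu}_p)^r$. We prove that $r\le 2n$ if $p$ is large in terms
of $n$, and that this is sharp. We also show that an indecomposable map of
large degree has this form, unless some nontrivial monodromy element fixes a
definite proportion of the sheets. For $n\le3$ the results are unconditional.
For $n\ge4$ we assume the existence of good minimal models.
\end{abstract}
\maketitle

\section{Introduction}
We work over $\CC$. Finite subgroups of the Cremona group $\Cr_n(\CC)$
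correspond to the subfields over which $\CC(x_1,\dots,x_n)$ is finite and
Galois. Much is known about the subgroups of the form $(\muu_p)^r$, where $p$
is prime. Their rank $r$ was bounded by Beauville \cite{Be} for $n=2$ and by
Prokhorov \cite{Pr} for $n=3$. In dimension three all finite abelian subgroups
are now classified \cite{Lo}. In arbitrary dimension one has the following.

\begin{theorem}[{\cite{KZ}}]\label{th-KZ}
If $X$ is a rationally connected $n$-fold and $(\muu_p)^r\subset\Bir(X)$,
then $r\le pn/(p-1)$. In particular, $r\le n$ for $p>n+1$.
\end{theorem}

Here we drop the assumption that the extension is Galois. A \emph{cover} is a
dominant generically finite rational map $f\colon X\dashrightarrow Y$ of
varieties. Its \emph{monodromy group} $G$ is the Galois group of the normal
closure of $\CC(X)/\CC(Y)$. It acts faithfully and transitively on the set
$\Omega$ of sheets. The cover is \emph{indecomposable} if this action is
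primitive, that is, if there are no intermediate fields.

We call $f$ \emph{$p$-elementary of rank $r$} if $G$ has a normal subgroup
$V\simeq(\muu_p)^r$ that is simply transitive on $\Omega$. Equivalently, the
generic fiber of $f$ is a torsor under a twisted form of $(\muu_p)^r$. Then
$\deg f=p^r$ and $G=V\rtimes H$ with $H\subset\GL_r(\FF_p)$.
Theorem~\ref{th-KZ} is the case $H=\{1\}$. In general $V$ does not act on $X$,
and the Galois closure, on which it does act, need not be rationally
connected.

We use the standard conjecture of the minimal model program in the following
form. It is a theorem for $n\le3$, see \cite{KMM}.
\begin{itemize}
\item[$(\mathrm A_n)$] Every projective $\QQ$-factorial klt pair $(Y,\Delta)$
of dimension at most $n$ with $K_Y+\Delta$ pseudo-effective has a good minimal
model.
\end{itemize}

\begin{theorem}\label{th-rank}
Let $n\le3$, or let $n$ be arbitrary and assume $(\mathrm A_n)$. There is a
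number $p_0(n)$ with the following property. If $X$ is a rationally connected
$n$-fold and $f\colon X\dashrightarrow Y$ is a $p$-elementary cover of rank
$r$ with $p>p_0(n)$, then
\[
r\le 2n.
\]
For every such $p$ equality holds for some rational self-map of $\PP^n$.
\end{theorem}

The next result shows that these covers arise without being assumed. Let
$\fpr(f)$ be the largest proportion of $\Omega$ fixed by a nontrivial element
of $G$. We put $\fpr(f)=0$ if $G$ is trivial.

\begin{theorem}\label{th-primitive}
Let $n\le3$, or let $n$ be arbitrary and assume $(\mathrm A_n)$. There are
$\varepsilon(n)>0$ and $d_0(n)$ such that every indecomposable cover
$f\colon X\dashrightarrow Y$, with $X$ a rationally connected $n$-fold,
satisfies one of the following:
\begin{enumerate}
\item $\deg f\le d_0(n)$;
\item $\fpr(f)>\varepsilon(n)$;
\item $f$ is $p$-elementary of rank at most $2n$ for some $p$. In particular,
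each non-abelian composition factor of $G$ is a section of $\GL_{2n}(\FF_p)$.
\end{enumerate}
\end{theorem}

For $n=1$ these questions belong to the genus zero problem of Guralnick and
Thompson \cite{GT}, whose conjecture on composition factors was settled by
Frohardt and Magaard \cite{FM}. There, small fixed point ratios are exploited
through the Riemann--Hurwitz formula. Our theorems put no restriction on the
indeterminacy locus of $f$ or on the singularities of its branch locus.

\begin{remark}\label{rem-examples}
(i) Let $E$ be the elliptic curve with an automorphism of order $4$, and let
$H=\muu_4\wr\mathfrak S_n$. For odd $p$, multiplication by $p$ on $E^n$
descends to a self-map of $E^n/H\simeq\PP^n$ with monodromy group
$E[p]^n\rtimes H$. It is $p$-elementary of rank $2n$, which proves the last
assertion of Theorem~\ref{th-rank}. For $p\equiv3\pmod4$ the $H$-module
$E[p]^n$ is irreducible, so the map is indecomposable. Thus $2n$ is also sharp
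in Theorem~\ref{th-primitive}.

(ii) Take a non-isotrivial elliptic surface over $\PP^1$ with a section.
Multiplication by $p$ descends to its quotient by $\pm1$, which is rational.
For large $p$ the monodromy has the composition factor $\PSL_2(\FF_p)$. So for
$n\ge2$ the composition factors in Theorem~\ref{th-primitive}(3) are
unbounded.

(iii) We do not compute $p_0(n)$, and we obtain no rank bound for
$p\le p_0(n)$. Nor do we classify the groups in
Theorem~\ref{th-primitive}(2), which include the symmetric groups of general
maps. So we fall short of a full higher-dimensional Guralnick--Thompson
theorem.
\end{remark}

\begin{corollary}\label{cor-radicals}
Let $f$ be an indecomposable cover of degree greater than one from a
rationally connected threefold. If $f$ can be inverted by radicals, then
$\deg f=p^r$ for a prime $p$, where $r\le6$ or $p\le p_0(3)$.
\end{corollary}

\begin{proof}
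A minimal normal subgroup of a primitive solvable group is $p$-elementary and
simply transitive. Apply Theorem~\ref{th-rank}.
\end{proof}

As in \cite{Pr}, the proof rests on the equivariant minimal model program, but
we run it on the Galois closure. To obtain a fibration there, we must know
that the Galois closure is not of general type. This is shown in
Section~\ref{sec-closure} by counting the obstructions to extending
pluricanonical forms, a method familiar from modular varieties \cite{Ta}. The
results of \cite{HMX1}, \cite{HMX2} and \cite{PSc} make the count uniform in
the dimension. The groups acting on the fibers are controlled by \cite{PSh} in
the Fano case and by the preprints \cite{GSS} and \cite{DSZZ} in the
Calabi--Yau case.

\section{Preliminaries}\label{sec-prelim}
We use the terminology of \cite{KM} and \cite{La}. For $\QQ$-divisors,
$A\preceq B$ means that $B-A$ is pseudo-effective. This implies
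$\vol(A)\le\vol(B)$. A divisor $L$ is \emph{free} if $|L|$ has no base points.
We then write $\varphi_L$ for the morphism defined by $|L|$ onto its image.

\begin{theorem}[{\cite[Th.~1.4]{HMX1}, \cite[Th.~1.1, Th.~1.3]{HMX2}}]
\label{th-HMX}
There are a positive integer $m_0$ and a rational number $0<\delta\le1/2$,
depending only on $n$, such that the following hold in dimension $n$.
\begin{enumerate}
\item If $(Y,\Delta)$ is a projective klt pair with coefficients of the form
$1-1/e$, $e\in\ZZ_{>0}$, and $K_Y+\Delta$ is big, then
$|\lfloor m_0(K_Y+\Delta)\rfloor|$ defines a birational map.
\item If $Y$ is $\QQ$-factorial, $B$ is reduced and $(Y,(1-\delta)B)$ is klt,
then $(Y,B)$ is log canonical.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Variant~1.6]{PSc}}]\label{th-PS}
Let $(Y,\Theta)$ be a projective klt pair of dimension $n$ with $k(K_Y+\Theta)$
Cartier, $k\ge1$. Let $L$ be free and put $W=\varphi_L(Y)$. Then
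\[
\varphi_{L*}\OO_Y(k(K_Y+\Theta))\otimes\OO_W(k(n+1))
\]
is globally generated.
\end{theorem}

\begin{lemma}\label{lem-sections}
Let $Y$ be a smooth projective $n$-fold, $L$ a free and big divisor, and $D$ a
smooth prime divisor with $L|_D$ big. Put $R=K_Y+(n+1)L$. Then each of $R$ and
$R+D$ has a section not vanishing identically on $D$.
\end{lemma}

\begin{proof}
The morphism $\varphi_L$ is finite over the generic point of $\varphi_L(D)$.
So the assertion for $R$ follows from Theorem~\ref{th-PS} with $k=1$ and
$\Theta=0$. The Jacobian of a general projection $D\to\PP^{n-1}$ is a nonzero
section of $K_D+nL|_D$. Hence $(R+D)|_D$ has a nonzero section, and it extends
to $Y$ because $H^1(Y,R)=0$.
\end{proof}

By the \emph{moving part} of a linear system we mean the free divisor obtained
on a resolution of its base ideal. The next proof combines Okounkov bodies
\cite{LM} with the usual extension of adjoint sections.

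\begin{lemma}\label{lem-moving}
Let $Y$ be a smooth projective $n$-fold, $L$ a free and big divisor, and $N$ an
integral divisor with $N-2nL$ big. Then the moving part of $|K_Y+N|$ has volume
at least $\vol(N-2nL)$.
\end{lemma}

\begin{proof}
Cut out a smooth flag $Y\supset Y_1\supset\dots\supset Y_{n-1}$ by general
members of $|L|$. Let $Y_n$ be a point of the intersection of $Y_{n-1}$ with
one more general member. Let $\nu$ be the valuation of this flag, and denote
Okounkov bodies by $\Sigma(\cdot)$. Then $\Sigma(L)$ contains the standard
simplex. Put $\one=(1,\dots,1)$.

We claim that the following holds for any smooth flag. Suppose that $D\ge0$ is
a $\QQ$-divisor, $N-D$ is ample, and $\nu(D)=u\in\ZZ^n_{>0}$. Then for rational
$0<\gamma\ll1$ the sheaf $\OO_Y(K_Y+N)\otimes\JJ((1-\gamma)D)$ has a section
$s$ with $\nu(s)=u-\one$.

This is trivial in dimension zero. Write $D=u_1Y_1+D'$ and $N'=N-u_1Y_1$. By
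induction there is a section of $K_{Y_1}+N'|_{Y_1}$ that lies in
$\JJ((1-\gamma)D'|_{Y_1})$ and has valuation $(u_2-1,\dots,u_n-1)$. The divisor
$N'-(1-\gamma)D'$ is ample. By Nadel vanishing, our section lifts to a section
of $K_Y+Y_1+N'$ lying in the adjoint ideal of $Y_1+(1-\gamma)D'$ along $Y_1$.
This ideal is contained in $\JJ((1-\gamma)(Y_1+D'))$. Multiplying by the
equation of $(u_1-1)Y_1$ proves the claim.

Every interior lattice point $u$ of $\Sigma(N)$ is of the form $\nu(D)$ as in
the claim. Indeed, $u$ is interior to $\Sigma(N-A)$ for a small ample
$\QQ$-divisor $A$. The values of $\nu$ on effective divisors
$D\sim_\QQ N-A$ are dense in this body and are closed under rational convex
combinations.

Now let $q\in\Sigma(N-2nL)$. Rounding coordinates up and down writes $q+\one$
as a convex combination of lattice points in $q+(0,2)^n$. These are interior to
$q+2n\Sigma(L)\subset\Sigma(N)$. Thus the convex hull of the values of $\nu$ on
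$H^0(Y,K_Y+N)$ contains $\Sigma(N-2nL)$. Taking $q$ general shows that the
differences of these values generate $\ZZ^n$. Counting the values of products
of sections now gives the lemma.
\end{proof}

\begin{de}\label{de-Mather}\textbf{Orders of Jacobians.}
Let $L$ be free and big on a smooth projective $n$-fold $Y$, and let
$D\subset Y$ be a prime divisor. Let $(\OO_z,\mm_z)$ be the local ring of
$\varphi_L(Y)$ at the generic point $z$ of $\varphi_L(D)$. Put
\[
k_L(D)=\min\{\ord_D(dh_1\wedge\dots\wedge dh_n)\mid h_i\in\OO_z\}\ge0 .
\]
When $\varphi_L$ is birational, this is the Mather discrepancy. It is unchanged
on higher models of $Y$, and it does not increase when a free divisor is added
to $L$. The Jacobian of a general projection to $\PP^n$ gives an effective
divisor
\begin{equation}\label{eq-Jacobian}
J\sim K_Y+(n+1)L,\qquad J\ge\sum k_L(D)D .
\end{equation}
\end{de}

\begin{de}\textbf{Groups acting on the fibers.}
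A finite group has \emph{length at most $l$} if it has a subnormal series with
at most $l$ factors, all cyclic. This property passes to subgroups. A group of
exponent $p$ and length at most $l$ has order at most $p^l$.
\end{de}

\begin{theorem}\label{th-fibers}
There is a number $I=I(n)$ with the following property. Let $F$ be a projective
klt variety of dimension $k\le n$ such that $-K_F$ is ample or $K_F\sim_\QQ0$.
Then every finite group of automorphisms of $F$ has a normal nilpotent subgroup
of index at most $I$ and length at most $2k$.
\end{theorem}

\begin{proof}
This is a combination of known results. Normality can be arranged by passing to
the normal core.

If $-K_F$ is ample, then $F$ is rationally connected \cite{Zh}. By
\cite[Th.~4.2]{PSh} and \cite{Bi}, a subgroup of bounded index fixes a point of
an equivariant resolution. That subgroup embeds in $\GL_k(\CC)$. By Jordan's
theorem it has an abelian subgroup of bounded index with at most $k$
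generators.

If $K_F\sim_\QQ0$, an invariant ample class contains a unique singular
Ricci-flat K\"ahler metric \cite{EGZ}. By Guo, Song and Sturm \cite{GSS}, the
metric completion of the smooth locus, with its volume measure, is a compact
$\mathrm{RCD}(0,2k)$ space. The group acts on it faithfully by
measure-preserving isometries. After rescaling, the diameter is as small as we
wish. We now apply the Margulis lemma of Kapovitch and Wilking, in the form
proved for such spaces in \cite[Th.~1.11]{DSZZ}: a discrete group of
measure-preserving isometries, generated by elements of sufficiently small
displacement at a point, has a nilpotent subgroup of bounded index with a
nilpotent basis of at most $2k$ elements. Such a subgroup has length at most
$2k$.
\end{proof}

\section{The Galois closure}\label{sec-closure}
In this section we use neither $(\mathrm A_n)$ nor Theorem~\ref{th-fibers}. Our
aim is the following step.

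\begin{proposition}\label{prop-closure}
For each $n\ge1$ there is $\varepsilon>0$ with the following property. Let
$f\colon X\dashrightarrow Y$ be a cover of $n$-folds with
$\fpr(f)\le\varepsilon$. If its Galois closure is of general type, then so is
$X$.
\end{proposition}

A pluricanonical form on $Y$ with suitable poles along the branch divisor pulls
back to a form with poles on only a few sheets. We have to bound the cost of
removing these poles. The first lemma finds a linear system of controlled size
that contracts none of the polar divisors. The second lemma bounds the cost in
terms of that system.

\begin{lemma}\label{lem-extract}
Let $Y$ be a smooth projective $n$-fold and let $m,M$ be positive integers. Let
$\Theta$ be a divisor with smooth support and coefficients in
$(0,1)\cap\frac1m\ZZ$. Suppose that some $\omega\in H^0(Y,m(K_Y+\Theta))$,
$\omega\ne0$, vanishes along no component of $\Theta$. Let $L$ be free and big,
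with $k_L(D)<M$ for each component $D$ of $\Theta$.

Then on a higher smooth model there is a free divisor $L^*$ such that $L^*-L$
is free, $L^*|_D$ is big for each component $D$ of $\Theta$, and
\[
L^*\preceq C(n,m,M)\,(K_Y+\Theta+L).
\]
Here $L$ is pulled back, $\Theta$ is replaced by its strict transform, and
$K_Y$ is the canonical divisor of the new model.
\end{lemma}

\begin{proof}
The pair $(Y,\Theta)$ is canonical, so the hypotheses persist on log
resolutions. Let $c$ be the least dimension of $\varphi_L(D)$ for a component
$D$ of $\Theta$. Suppose that $c\le n-2$, and let $S$ be the set of components
attaining this minimum. We shall enlarge $L$ so that $k_L(D)$ drops for all
$D\in S$.

For $D\in S$ use the notation of \ref{de-Mather} and put
$j_D=\ord_D(\mm_z)\ge1$. The module of differentials of $\OO_z$ is generated by
the $dg$ with $g\in\mm_z$, together with the differentials of $c$ functions
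lifting a transcendence basis of the residue field. Hence $k_L(D)$ is attained
by a form
\begin{equation}\label{eq-form}
dx_1\wedge\dots\wedge dx_{n-b}\wedge dg_1\wedge\dots\wedge dg_b,
\qquad x_i\in\OO_z,\quad g_i\in\mm_z,\quad b\ge2 .
\end{equation}
It follows that $2j_D-1\le k_L(D)$, so $j_D\le M$. The coefficients of
$Mm\Theta$ are at least $M$. Therefore
$\Theta-\frac1{Mm}\sum_{D\in S}j_DD$ is a klt boundary. Put
\[
B=Mm(K_Y+\Theta)-\sum_{D\in S}j_DD+Mm(n+1)L .
\]
By Theorem~\ref{th-PS}, the sheaf $\varphi_{L*}\OO_Y(B)$ is globally generated.

Fix $D\in S$, and trivialize $\OO(1)$ near $z$. Any member of $S$ whose image
contains $z$ has the same image as $D$. Hence $g\omega^M$ is a local section of
$\varphi_{L*}\OO_Y(B)$ for every $g\in\mm_z$. Choose $g_0\in\mm_z$ with
$\ord_Dg_0=j_D$. Then $g_0\omega^M$ generates $\OO_Y(B)$ at the generic point
of $D$. By global generation, so does some $s_0\in H^0(Y,B)$.

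Let $L'$ be the moving part of $|B|$. Let $\OO'$ be the local ring of the image
of $\varphi_{L+L'}$ at the generic point of the image of $D$. It contains
$\OO_z$ and all the ratios $s/s_0$ with $s\in H^0(Y,B)$. So it contains
$g\omega^M/s_0$ for all $g\in\mm_z$. For $g=g_0$ this element has order zero
along $D$, hence is a unit. Thus $\mm_z\subset g_0\OO'$.

Substitute $g_i=g_0u_i$, with $u_i\in\OO'$, into \eqref{eq-form}. The form
becomes $g_0^{b-1}$ times an $n$-form on $\OO'$. Consequently
$k_{L+L'}(D)<k_L(D)$.

Replace $L$ by $L+L'$ and repeat. The dimensions of the images never decrease,
and the same value of $c$ occurs at most $M$ times. So the process stops after
at most $nM$ steps. At each step
$L'\preceq Mm(K_Y+\Theta)+Mm(n+1)L$, which gives the bound.
\end{proof}

\begin{lemma}\label{lem-count}
Let $f\colon X\to Y$ be a generically finite morphism of degree $d$ between
smooth projective $n$-folds. Let $B$ be a reduced simple normal crossing
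divisor on $Y$ containing every prime divisor ramified in $\CC(X)$. Let $L$ be
free and big, and let $S$ be a set of components of $B$ on which $L$ is big.

Let $\EE$ be a set of prime divisors $E\subset X$, each dominating a member of
$S$, with ramification index $e_E$ and degree $d_E$ over it. Suppose that
\[
\sum_{E\in\EE,\ f(E)=D}e_Ed_E\le\theta d\qquad\text{for all }D\in S .
\]
If $A$ and $L-A$ are free and $m$ is a positive integer, then
\[
\vol\Bigl(f^*A-m\sum_{E\in\EE}e_EE\Bigr)\ge
d\Bigl(\vol(A)-C(n,m)\,\theta\,\vol\bigl(K_Y+B+(2n+1)L\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Take $\delta$ from Theorem~\ref{th-HMX} and put
\[
Q=K_Y+(1-\delta)B+(2n+1)L .
\]
By Lemma~\ref{lem-sections}, for $D\in S$ and rational $0\le b\le1-\delta$,
\begin{equation}\label{eq-avoid}
\text{$D$ is not in the stable base locus of $Q-nL-bD$.}
\end{equation}
Represent $(2n+1)L$ by a general $\QQ$-divisor with small coefficients. Then
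$Q$ is the big log canonical divisor of a klt pair. Let $Y\dashrightarrow Y'$
be its $\QQ$-factorial minimal model \cite{BCHM}, and denote push-forwards by
primes. By \eqref{eq-avoid} no member of $S$ is contracted. By
Theorem~\ref{th-HMX}(2) the pair $(Y',B')$ is log canonical. Since $Q'$ is nef
and $Q'-(1-\delta)B'$ is pseudo-effective,
\begin{equation}\label{eq-degree}
\sum_{D\in S}Q'^{\,n-1}\cdot D'\le2Q'^{\,n}=2\vol(Q).
\end{equation}

\emph{The normal bundle.} Fix $D\in S$, and let $D^\nu$ be the normalization
of $D'$. In this paragraph divisors are restricted to $D^\nu$, and inequalities
are understood up to $\QQ$-linear equivalence. The system $|L'|$ induces a
generically finite map on $D^\nu$. Taking a Jacobian gives
$K_{D^\nu}+nL'\ge0$. We also have $L'\ge0$, and \eqref{eq-avoid} gives
$Q'\ge0$ and $Q'\ge\delta D'$. Let $T$ be the sum of the prime divisors of
$D^\nu$ at whose generic points $Y'$ or $D'$ is singular. By adjunction
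\cite[Ch.~16]{FA},
\[
K_{Y'}+D'=K_{D^\nu}+\Diff,\qquad \Diff\ge T/2 .
\]
Substituting the definition of $Q'$, we get $T/2\le Q'+\delta D'$. Hence
$T\le4Q'$ and $-D'\le Q'/\delta$. With $a=8+1/\delta$ this gives
\begin{equation}\label{eq-normal}
-D'+2T\le aQ'.
\end{equation}

Remove from $Y'$ a suitable closed subset of codimension at least three, and
work near $D'$. Take the minimal resolution of the transversal surface
singularities, and blow up the nodes of $D'$ at smooth points of $Y'$. Call the
result $\mu\colon U\to Y'$. By the classification of log canonical surface
pairs \cite[Th.~4.15]{KM}, the divisor $\mu^{-1}(B')$ has normal crossings
along the strict transform $D''$ of $D'$, and $D''$ is smooth. We identify
$D''$ with an open subset of $D^\nu$ whose complement has codimension at least
two.

Since $(Y',D')$ is log canonical, the coefficient of an exceptional divisor in
$\mu^*D'$ is at most its log discrepancy over $Y'$. That log discrepancy is at
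most $2$. At a generic point of $T$, the divisor $D''$ meets just one
exceptional branch, transversally. Thus \eqref{eq-normal} yields
\begin{equation}\label{eq-normal2}
-D''|_{D''}\le aQ'|_{D''}.
\end{equation}

\emph{The number of conditions.} Let $\hat X\to U$ be the normalization in
$\CC(X)$. It is \'etale outside $\mu^{-1}(B')$. So near $D''$ it is locally a
quotient of a Kummer cover. In particular, the components of the preimage of
$D''$ are normal and disjoint. If $\hat E$ is the component corresponding to
$E\in\EE$, then near $\hat E$ the pull-back of $D''$ equals $e_E\hat E$.

Let $t$ be sufficiently divisible. By \eqref{eq-avoid}, there is a section of
$t(Q-A)$ not vanishing on $D$. Multiplication by it embeds $H^0(X,tf^*A)$ into
the sections of the pull-back of $tQ'$ to $\hat X$, and preserves orders along
$E$.

Let $\psi\colon E^\nu\to D^\nu$ be the normalization in $\CC(E)$. Choose a
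rational function $w$ of order one along $E$, and put
$\Lambda=(\operatorname{div}w-\hat E)|_{\hat E}$. We regard $\Lambda$ as a Weil
$\QQ$-divisor on $E^\nu$. By \eqref{eq-normal2},
$\Lambda\le(a/e_E)\psi^*Q'$ up to $\QQ$-linear equivalence.

If a section $s$ has order at least $j$ along $E$, then $(s/w^j)|_E$ is a
section of $\lfloor t\psi^*Q'+j\Lambda\rfloor$. It suffices to check this in
codimension one, so the subset removed above plays no role. Since $Q'$ is nef,
for $0\le j<mte_E$ these spaces of sections have dimension at most
\[
d_E\,(1+am)^{n-1}\,(Q'^{\,n-1}\cdot D')\,\frac{t^{n-1}}{(n-1)!}+o(t^{n-1}),
\]
uniformly in $j$. Sum over $j$ and over $E\in\EE$, and use \eqref{eq-degree}.
Vanishing along $mt\sum e_EE$ then imposes at most
\[
2nm(1+am)^{n-1}\,\theta d\,\vol(Q)\,\frac{t^n}{n!}+o(t^n)
\]
conditions on $H^0(X,tf^*A)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-closure}]
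Let $Z$ be a smooth projective $G$-equivariant model of the Galois closure. Put
$Y_0=Z/G$, and let $\Delta_0$ be the boundary for which $K_Z$ is the pull-back
of $K_{Y_0}+\Delta_0$. The pair $(Y_0,\Delta_0)$ is $\QQ$-factorial and klt,
and $v=\vol(K_{Y_0}+\Delta_0)>0$. For a prime divisor $D$ over $Y_0$, let $e_D$
be its ramification index in $\CC(Z)$. Since $Z$ is smooth, the log discrepancy
of $D$ with respect to $(Y_0,\Delta_0)$ is at least $1/e_D$.

\emph{Step 1: a boundary with bounded Jacobian orders.} Replace $Y$ by a log
resolution of $(Y_0,\Delta_0)$ with two properties. The moving part $L_0$ of
$|\lfloor m_0(K_{Y_0}+\Delta_0)\rfloor|$ is free, and the divisors of log
discrepancy less than one are disjoint \cite[Prop.~2.36]{KM}. Summing over
these divisors, put
\[
\Gamma=\sum(1-1/e_D)D,\qquad P=K_Y+\Gamma .
\]
The coefficients of $\Gamma$ are at least $1/2$. The divisor $P$ is the
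pull-back of $K_{Y_0}+\Delta_0$ plus an effective exceptional divisor. Hence
$\vol(P)=v$ and $L_0\preceq m_0P$. By Theorem~\ref{th-HMX}(1), $L_0$ is big.

Let $J$ be the divisor \eqref{eq-Jacobian} for $L_0$. With $c=1+(n+1)m_0$ we
have
\begin{equation}\label{eq-Gamma}
\Gamma+J\sim_\QQ P+(n+1)L_0\preceq cP .
\end{equation}
Put $M=8c$ and
\[
\Theta_0=\sum_{D\subset\Gamma,\ k_{L_0}(D)<M}
\frac{\lfloor M(1-1/e_D)\rfloor}{M}\,D .
\]
Then $\Gamma-\Theta_0\le(2\Gamma+J)/M\preceq P/4$. So
$K_Y+\Theta_0\succeq\frac34P$.

\emph{Step 2: a linear system contracting no poles.} Let $m$ be the least
multiple of $M$ with $m\ge4(1+2nm_0)$, and put $N=m(K_Y+\Theta_0)-K_Y$. Since
$K_Y\preceq P$, we have $N-2nL_0\succeq\frac m2P$. By Lemma~\ref{lem-moving},
the moving part $A$ of $|m(K_Y+\Theta_0)|$ satisfies
\begin{equation}\label{eq-volA}
\vol(A)\ge(m/2)^n\,v .
\end{equation}
Regard a general section $\omega$ of $m(K_Y+\Theta_0)$ as a rational
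$m$-canonical form, and let $m\Theta\le m\Theta_0$ be its divisor of poles. The
coefficient $\theta_D$ of a component $D$ of $\Theta$ satisfies
\begin{equation}\label{eq-theta}
\theta_D\le1-1/e_D,\qquad\theta_D\le1-1/M .
\end{equation}

Pass to a higher model on which $A$ is free, and replace $\Theta$ by its strict
transform. The pair $(Y,\Theta)$ is canonical, and every section of the
original system has poles bounded by $m\Theta$. Hence $A\preceq m(K_Y+\Theta)$.
Apply Lemma~\ref{lem-extract} to $L_0+A$. We obtain a further model, again
called $Y$, and a free divisor $L^*$ on it.

Let $B$ be the reduced sum of the strict transform of $\Delta_0$ and the
divisors exceptional over $Y_0$. We may assume that $B$ has simple normal
crossings. By \eqref{eq-Gamma} and Lemma~\ref{lem-extract}, the push-forward of
$K_Y+B+(2n+1)L^*$ to $Y_0$ is $\preceq C_1(K_{Y_0}+\Delta_0)$, where $C_1$
depends only on $n$. Therefore
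\begin{equation}\label{eq-volL}
\vol\bigl(K_Y+B+(2n+1)L^*\bigr)\le C_1^n\,v .
\end{equation}

\emph{Step 3: removing the poles.} Choose a smooth projective model of $X$ on
which $f$ is a morphism to $Y$, and put $d=\deg f$. Let $\EE$ consist of the
prime divisors $E\subset X$ that dominate a component $D$ of $\Theta$ and have
$e_E<\min(M,e_D)$.

Let $E\subset X$ be any prime divisor. Its valuation restricts to $e\cdot\ord_F$
for a positive integer $e$ and a prime divisor $F$ over $Y$. The coefficient of
$E$ in $K_X-f^*(K_Y+\Theta)$ is $e\alpha-1$, where $\alpha$ is the log
discrepancy of $F$ with respect to $(Y,\Theta)$. If $F$ is not a component of
$\Theta$, then $\alpha\ge1$. Otherwise $\alpha=1-\theta_F$. By
\eqref{eq-theta}, the coefficient can be negative only for $E\in\EE$, and it is
always greater than $-1$. Thus
\[
mK_X\succeq f^*A-m\sum_{E\in\EE}e_EE .
\]

Let $g\in G$ generate an inertia group of a component $D$ of $\Theta$, so that
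$g$ has order $e_D$. The sum of $e_Ed_E$ over the $E\in\EE$ above $D$ is the
number of points of $\Omega$ lying in cycles of $g$ of length less than
$\min(M,e_D)$. Each such point is fixed by some $g^l\ne1$ with $l<M$. So the
sum is at most $M\varepsilon d$. Lemma~\ref{lem-count}, together with
\eqref{eq-volA} and \eqref{eq-volL}, gives
\[
\vol(mK_X)\ge d\,v\,\bigl((m/2)^n-C(n,m)\,M\,C_1^n\,\varepsilon\bigr).
\]
All the constants depend only on $n$. Hence the right-hand side is positive
when $\varepsilon$ is small in terms of $n$.
\end{proof}

\section{Proofs of Theorems \ref{th-rank} and \ref{th-primitive}}

\begin{de}\label{notation}
Assume $(\mathrm A_n)$. Fix $\varepsilon(n)>0$ such that
Proposition~\ref{prop-closure} holds in all dimensions from $1$ to $n$. Let
$I=I(n)$ be as in Theorem~\ref{th-fibers}.

Let $f\colon X\dashrightarrow Y$ be a cover with $X$ rationally connected and
$\dim X\le n$. Let $Z$ be a smooth projective $G$-equivariant model of its
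Galois closure, and let $H\subset G$ be the stabilizer of a sheet. Thus $X$ is
birational to $Z/H$.
\end{de}

\begin{lemma}\label{lem-fibration}
Suppose that $\dim X>0$ and $\fpr(f)\le\varepsilon(n)$. Then there are an
integer $k\ge1$ and a normal subgroup $N\subset G$ such that:
\begin{enumerate}
\item $N$ has a normal nilpotent subgroup $N_0$ of index at most $I$ and length
at most $2k$;
\item there is a cover $f'$ from a rationally connected variety of dimension
$\dim X-k$ whose monodromy group is the permutation group induced by $G$ on the
set of $N$-orbits in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop-closure}, the variety $Z$ is not of general type. So
for the quotient pair $(Y_0,\Delta_0)$ the divisor $K_{Y_0}+\Delta_0$ is not
big. If it is not pseudo-effective, take a Mori fiber space \cite{BCHM}.
Otherwise take a good minimal model, using $(\mathrm A_n)$. In both cases we
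get a birational contraction to a klt pair $(Y_1,\Delta_1)$ and a fibration
$Y_1\to T$ of relative dimension $k\ge1$. On its general fiber,
$K_{Y_1}+\Delta_1$ is anti-ample or $\QQ$-linearly trivial.

Let $Z_1$ be the normalization of $Y_1$ in $\CC(Z)$. The group $G$ acts on it
biregularly. Since no divisors were extracted, $K_{Z_1}$ is the pull-back of
$K_{Y_1}+\Delta_1$. In particular, $Z_1$ is klt.

Let $Z_1\to Z'\to T$ be the Stein factorization, and let $N$ be the kernel of
the action of $G$ on $Z'$. Then $N$ acts faithfully on a general fiber $F$ of
$Z_1\to Z'$. This fiber is klt of dimension $k$, and either $-K_F$ is ample or
$K_F\sim_\QQ0$. Theorem~\ref{th-fibers} gives (1).

The variety $Z'/H$ is dominated by $X$, so it is rationally connected. Since
$G/N$ acts faithfully on $Z'$, the sheets of $f'\colon Z'/H\to Z'/G$ form the
$G$-set $G/NH$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-rank}]
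Put $p_0(n)=\max\{1/\varepsilon(n),\,I,\,2n+1\}$, and let $p>p_0(n)$. We prove
that $r\le2\dim X$ by induction on $\dim X\le n$. This is clear if $X$ is a
point.

The group $G$ acts on $\Omega\simeq\FF_p^r$ by affine maps. The fixed points of
a nontrivial element lie in a proper affine subspace. Hence
$\fpr(f)\le1/p<\varepsilon(n)$, and Lemma~\ref{lem-fibration} applies. Since
$p>I$, every $p$-subgroup of $N$ lies in $N_0$. In particular, $N\cap V$ has
rank at most $2k$.

We claim that every $p$-element $g\in N$ satisfies $g^p=1$. Write
$g(x)=\gamma x+b$, where $\gamma$ is unipotent. Since $N$ and $V$ are normal,
\[
(\gamma-1)V\subset[N,V]\subset N\cap V .
\]
So $(\gamma-1)^{2k+1}=0$, and therefore $(\gamma-1)^{p-1}=0$. It follows that
\[
g^p(x)=\gamma^px+(\gamma-1)^{p-1}b=x,
\]
as claimed.

Thus a Sylow $p$-subgroup of $N$ has exponent dividing $p$ and length at most
$2k$. Its order is at most $p^{2k}$. The orbits of the normal subgroup $N$ on
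$\Omega$ all have the same size $p^s$. This size divides $|N|$, so $s\le2k$.

The cover $f'$ has degree $p^{r-s}$. The image of $V$ in its monodromy group is
normal, abelian and transitive, hence simply transitive. So $f'$ is
$p$-elementary of rank $r-s$, where we allow rank zero. By induction,
\[
r\le s+2(\dim X-k)\le2\dim X .
\]
Sharpness was shown in Remark~\ref{rem-examples}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-primitive}]
Put $d_0(n)=I^{2n+1}$. Assume that $\fpr(f)\le\varepsilon(n)$ and
$\deg f>d_0(n)$. Then $X$ is not a point. We argue by induction on
$\dim X\le n$, using Lemma~\ref{lem-fibration}.

If $N=\{1\}$, then $f'$ has the same monodromy action as $f$ and smaller
dimension, so we are done. Otherwise $N$ is transitive, because $G$ is
primitive. Hence $|N|\ge\deg f>I$, and $N_0\ne\{1\}$. The Fitting subgroup of
$N$ is then a nontrivial nilpotent normal subgroup of $G$. It contains a
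minimal normal subgroup $V\simeq(\muu_p)^r$ of $G$. Being abelian and
transitive, $V$ is simply transitive. Moreover,
\[
\deg f=|V|\le I\cdot|V\cap N_0|\le I\,p^{2k}.
\]
Since $\deg f>I^{2n+1}$, we get $p>I$. Therefore $V\subset N_0$, and
$r\le2k\le2n$.
\end{proof}

\end{document}
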